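\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\partint}{\mathcal{C}_{\mathrm{PartInt}}(q)}
\newcommand{\iid}{\mathcal{P}_{\mathrm{iid}}}

\title{The Optimal I.I.D.\ Prophet Inequality for\\ Intersections of Partition Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities with i.i.d.\ values under the intersection of $q$ partition matroids. Saxena, Velusamy and Weinberg~\cite{SVW} proved a lower bound of $q^{1/2+\Omega(1/\log\log q)}$ for this problem, and Fotakis, Platanos and Tolias~\cite{FPT} raised it to $qe^{-O(\sqrt{\log q})}$. The published upper bounds are linear in $q$.

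We show that the answer is $\Theta(q/\log q)$. The lower bound adapts an instance of~\cite{FPT} with non-identical distributions. The main work is the matching upper bound, which holds for every value distribution and every arrival order. Its proof turns a poor online value into a short description of an unlikely event.
\end{abstract}

\section{Introduction}

A gambler is shown $n$ elements in a known order. Element $e$ has a nonnegative value $X_e$, and the values are independent with known distributions. She learns $X_e$ when $e$ arrives and must decide on the spot whether to keep it. The kept elements must form a set in a known family $\mathcal I$, and she earns their total value. Her benchmark is a prophet, who sees all values first and then takes the best set in $\mathcal I$.

For a class $\mathcal C$ of families, let $\alpha(\mathcal C)$ be the supremum, over instances with $\mathcal I\in\mathcal C$, of the prophet's expected reward divided by that of the best gambler. Let $\alpha(\mathcal C,\iid)$ be the same supremum over instances with i.i.d.\ values. We consider the class $\partint$ of intersections of $q$ partition matroids.

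The main theorem of~\cite{SVW} is a lower bound of $q^{1/2+\Omega(1/\log\log q)}$ for this class, proved with i.i.d.\ Bernoulli values. Fotakis, Platanos and Tolias~\cite{FPT} improved it to $qe^{-O(\sqrt{\log q})}$ for such values, and to $\Omega(q/\log q)$ for non-identical distributions. In the other direction, $\alpha(\partint)\le q+1$~\cite{CCFPW}. We determine the order of growth for i.i.d.\ values.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $q\ge4$,
\[
\frac{q}{2\ln q+4}\ \le\ \alpha(\partint,\iid)\ \le\ \frac{Cq}{\ln q}.
\]
\end{theorem}

\subsection{Context and Technical Highlights}

Theorem~\ref{thm:main} brings the i.i.d.\ lower bound of~\cite{SVW} to its final order: no choice of partition matroids, common distribution and arrival order can give more. The conclusion of~\cite{SVW} asks whether the linear guarantee can be beaten asymptotically for partition matroids with symmetric constraints and i.i.d.\ Bernoulli values. The theorem answers this positively, and needs neither symmetry nor Bernoulli values.

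The upper bound cannot come from comparing the gambler with the usual fractional relaxation, whose integrality gap is linear in $q$~\cite{CL}. We compare her with the prophet directly. Two ideas are needed to lose only a constant factor. The first splits the vertices of the underlying hypergraph into many random zones, in order to describe each edge of the prophet with $O(q)$ bits, however large the instance is. The second uses the common tail of the distribution to handle many value scales together.

The theorem does not settle the problem for non-identical distributions or for arbitrary matroids. In those settings it does not improve the order of the lower bound of~\cite{FPT}, and we prove no upper bound for them.

\subsection{Related Work}

Kleinberg and Weinberg~\cite{KW} gave an $O(q)$ guarantee for the intersection of $q$ matroids, along with the disjoint-cliques instance that underlies the Bernoulli lower bounds of~\cite{SVW,FPT}. The guarantee was improved to $e(q+1)$ in~\cite{FSZ} and to $q+1$ in~\cite{MNV}.

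The closest work is~\cite{FPT}. Our lower bound uses their layered instance, which builds on~\cite{RS}, and their exponential potential, which they relate to~\cite{MSV}. We change the parameters so that one distribution serves all layers.

Our upper bound draws on several known ideas. Rubinstein~\cite{Rub} used large deviations of the prophet's value for downward-closed constraints. Specifying a container by a small fingerprint is the basis of the container method~\cite{BMS,ST}. Random vertex labels are familiar from color coding~\cite{AYZ}, and planting a set inside a random one from the proof of the spread lemma~\cite{ALWZ}.

\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} records basic facts about the optimal gambler. Section~\ref{sec:plans} introduces the objects that the upper bound manipulates, and Section~\ref{sec:upper} proves that bound. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusion} lists open problems.

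\section{Preliminaries}\label{sec:prelim}

\paragraph{Partition matroids.} As in~\cite{SVW}, every part has capacity one. Take the parts of all $q$ matroids as a vertex set $\Omega$, and view an element as the edge formed by the $q$ parts containing it. Feasible sets are then the matchings of a $q$-partite $q$-uniform hypergraph, which may have parallel edges. We number the edges $1,\dots,n$ in arrival order and identify an edge with its vertex set when convenient. For a set $A$ of edges, $\bigcup A$ is the set of vertices it covers.

\paragraph{Information.} We write $\KL$ for relative entropy and $I$ for mutual information, both in nats. Write $\KL(R\mid Z\,\|\,Q)$ for the relative entropy of the conditional law of $R$ given $Z$ from $Q$, averaged over $Z$. We use three standard facts about finitely valued variables:
\begin{align}
\KL(R\mid Z,Y\,\|\,Q)&=\KL(R\mid Z\,\|\,Q)+I(Y;R\mid Z),\label{eq:chain}\\
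I(Y;R\mid Z)&\le \KL(Y\mid R,Z\,\|\,Q_Z)\le \E[-\ln Q_Z(Y)],\label{eq:radius}\\
\E_P[g]&\le \KL(P\,\|\,Q)+\ln \E_Q[e^g].\label{eq:dv}
\end{align}
In~\eqref{eq:radius}, $Q_Z$ is any law for $Y$ that depends only on $Z$.

\subsection{The Optimal Gambler}

Let $X$ have the common distribution. For the upper bound we may assume that $X$ takes finitely many values, each of which is $0$ or an integer power of $2$. Indeed, round values down to powers of $2$ and replace those outside $[2^{-L},2^L]$ by $0$. The gambler can simulate this, and as $L\to\infty$ the prophet keeps at least half of her reward in the limit. For $i\in\mathbb Z$ and $y\ge0$, put
\[
p_i=\Pr[X=2^i],\qquad \rho_i=\Pr[X\ge2^i],\qquad G(y)=\E(X-y)^+.
\]

For $W\subseteq\Omega$ and $0\le e\le n$, let $F_e(W)$ be the optimal expected reward from the edges that come after $e$ and lie inside $W$. The gambler's value is $\ALG=F_0(\Omega)$. The \emph{price} of $e$ in state $W$ is $\Delta_e(W)=F_e(W)-F_e(W\setminus e)\ge0$.

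\begin{lemma}\label{lem:value}
\begin{enumerate}
\item[(a)] If the sets $W^a\subseteq\Omega$ are disjoint, then $\sum_aF_0(W^a)\le\ALG$.
\item[(b)] Let $A$ be a matching inside $W$, and let $W_e=W\setminus\bigcup\{f\in A:f<e\}$. Then
\[
F_0(W)=\sum_{e:\,e\subseteq W_e}G(\Delta_e(W_e))+\sum_{e\in A}\Delta_e(W_e).
\]
\item[(c)] For $y\ge0$, we have $\sum_{l\in\mathbb Z}2^l\rho_l\,\one\{y\le2^{l-1}\}\le4G(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), run the optimal strategies for the sets $W^a$ in parallel. For (b), backward induction gives $F_{e-1}(W)=F_e(W)+\one\{e\subseteq W\}G(\Delta_e(W))$. Now sum $F_{e-1}(W_e)-F_e(W_{e+1})$ over $e$. The left side of (c) is $\E\sum_{l:\,2y\le2^l\le X}2^l\le\E[2X\one\{X\ge2y\}]\le4G(y)$.
\end{proof}

\section{Connecting Prophet Inequalities to Containers}\label{sec:plans}

Let $c>0$ be a small absolute constant, to be fixed later, and set
\[
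t=c\ln q,\qquad \delta=t/q,\qquad K=\lfloor\tfrac1{100}\log_2q\rfloor,\qquad \Lambda=e^{\sqrt q}.
\]
We assume that $q$ is large in terms of $c$, so in particular $t\ge1$. Bounded $q$ is covered by the guarantee $q+1$ of~\cite{CCFPW}. Constants in $O(\cdot)$ do not depend on $c$. Terms $o(1)$ tend to $0$ as $q\to\infty$, uniformly over instances.

\subsection{Value Classes}

Let $M_i^*$ be the set of edges of value $2^i$ in the prophet's matching, with ties broken by a fixed rule. Put $m_i=\E|M_i^*|$ and $x_i(v)=\Pr[v\in\bigcup M_i^*]$. Then
\begin{equation}\label{eq:load}
\sum_ix_i(v)\le1\qquad\text{and}\qquad\sum_vx_i(v)=qm_i.
\end{equation}
Cut $\mathbb Z$ into \emph{blocks} of $2K$ consecutive integers. Keep every second block, choosing the parity that retains at least half of $\sum_i2^im_i$. A \emph{class} is an integer $i$ in a kept block with $m_i>0$. Classes in different blocks differ by more than $2K$. For a vector $y$ indexed by classes, write $\|y\|=\sum_i2^iy_i$, and let $\OPT=\|m\|$. The prophet earns at most $2\OPT$, so we may assume $\OPT>0$.

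Call $l$ a \emph{cliff} if $\rho_{l+1}<\rho_l/\Lambda$. A class $i$ is \emph{steep} if there is a cliff in $[i-K,i-1]$, and then we set $j_i=-K$. Every other class is \emph{regular}. For a regular class, $j_i$ is the least $j\in[0,K-1]$ such that $i+j$ is a cliff, or $j_i=K$ if there is no such $j$. By definition,
\begin{equation}\label{eq:shift}
\rho_{i+j_i}\ge\Lambda\rho_i\ \text{ for steep }i,\qquad \rho_{i+j_i}\ge\Lambda^{-K}\rho_i\ \text{ for regular }i.
\end{equation}
Finally, set
\[
\pi_i=\frac1{8(|j_i|+1)^2},\qquad s_i=40+\lceil2\log_2(1/\pi_i)\rceil,\qquad L_s=e^{4qs}.
\]

\begin{lemma}\label{lem:pi}
The sum of $\pi_i$ over the classes of any block is at most $1/2$.
\end{lemma}
\begin{proof}
Consider $K$ consecutive integers. If $i<i'$ are regular classes among them, there is no cliff in $[i,i'-1]$, so $j_i=\min\{K,j_{i'}+i'-i\}$. Each value in $[0,K-1]$ is therefore taken by at most one $j_i$. All remaining classes have $|j_i|=K$. The sum over these $K$ integers is at most $\frac18\big(\sum_{j\ge1}j^{-2}+K/(K+1)^2\big)\le1/4$.
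\end{proof}

\subsection{Plans}

Let $\cB_i$ be the law of a random set that contains each edge independently with probability $p_i$.

\begin{definition}
A \emph{plan} for class $i$ is a finitely valued random tuple $(Z,R,M,N)$ such that:
\begin{itemize}
\item $R$ and $N$ are sets of edges, and the \emph{container} $N$ is a function of $Z$;
\item $M\subseteq R\cap N$ is a matching, and $\Pr[e\in M]\le\Pr[e\in M_i^*]$ for every edge $e$.
\end{itemize}
Its \emph{size}, \emph{mass} and \emph{cost} are
\[
\mu=\E|M|\le m_i,\qquad \nu=p_i\,\E|N|,\qquad \kappa=\KL(R\mid Z\,\|\,\cB_i).
\]
\end{definition}

The \emph{initial plan} has $Z$ constant, $R=\{e:X_e=2^i\}$, $M=M_i^*$ and $N=\{1,\dots,n\}$. It has size $m_i$ and cost $0$. The \emph{empty plan} has the same $Z$ and $R$, with $M=N=\emptyset$. A plan with small mass and small cost must have small size.

\begin{lemma}\label{lem:ld}
Every plan satisfies $\lambda\mu\le\kappa+e^\lambda\nu$ for all $\lambda>0$.
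\end{lemma}
\begin{proof}
Given $Z$, apply~\eqref{eq:dv} with $g=\lambda|R\cap N|$ and $Q=\cB_i$. We have $\ln\E_Q[e^g]\le e^\lambda p_i|N|$. Average over $Z$.
\end{proof}

We will shrink containers by revealing part of $M$. The next lemma bounds what this costs.

\begin{lemma}\label{lem:reveal}
Let $(Z,R,M,N)$ be a plan for class $i$. Let $U\subseteq M$ and $O$ be further finitely valued random variables, and put $Z'=(Z,U,O)$. Obtain $R'$ from $R$ by redrawing the membership of each edge of $U$ independently with probability $p_i$. Then for any edge set $N'$ determined by $Z'$, the tuple $(Z',R',(M\setminus U)\cap N',N')$ is a plan. For every $\Gamma\ge2$, its cost is at most
\[
\kappa+\E|U|\ln\Gamma+2\nu/\Gamma+I(O;R\mid Z,U).
\]
\end{lemma}
\begin{proof}
The conditions for a plan are immediate. Since $U\subseteq R$ is known given $Z'$, the new cost equals $\KL(R\mid Z'\,\|\,\cB_i)-\E|U|\ln(1/p_i)$. By~\eqref{eq:chain}, this is
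\[
\kappa+I(U;R\mid Z)+I(O;R\mid Z,U)-\E|U|\ln(1/p_i).
\]
Apply~\eqref{eq:radius}, letting $Q_Z$ include each edge of $N$ independently with probability $p_i/\Gamma\le1/2$. This gives $I(U;R\mid Z)\le\E|U|\ln(\Gamma/p_i)+2\nu/\Gamma$.
\end{proof}

\section{Proof of the Upper Bound}\label{sec:upper}

\subsection{Overview of the Proof}

Consider Bernoulli values first. Suppose that the prophet takes about $m$ edges and the gambler earns much less than $\delta m$. Call an edge cheap if its price is at most $1/2$. Sample a $\delta$ fraction of the prophet's matching, and delete the vertices of the sampled edges in arrival order. Lemma~\ref{lem:value}(b) says two things about this process. The cheap available edges have small total probability. Also, most sampled edges are cheap, and hence so are most of the prophet's other edges.

The sample thus determines a container that should hold at most $\delta m$ edges of value one, but holds about $m$. This event has probability $q^{-\Omega(m)}$. We reach a contradiction if the sample can be described with $O(q)$ nats per edge, since $\delta m\cdot O(q)=O(c\,m\ln q)$.

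To obtain such a description, split the vertices into $2^s$ random zones, planting each sampled edge inside one of them. The gambler can play in all zones at once, so the same argument applies inside a single zone. It yields a container that is too large by a factor $e^{O(qs)}$, but requires describing only a $2^{-s}$ fraction of the sample. We use this to lower the description length step by step, at a summable cost.

With many value classes, we sample from one random class per block. Class $i$ is chosen with probability $\pi_i$, so it must be sampled at rate $\delta/\pi_i$, which appears to cost too much. Here the common distribution helps. For a regular class, value $2^{i+j_i}$ is at most $\Lambda^K$ times rarer than value $2^i$. Calling edges cheap up to that larger value lets us first sample $2^{j_i}$ times less often, which more than pays for $1/\pi_i$. The resulting container makes edges inexpensive to describe. For a steep class, the reverse shift gives a container so small that one round suffices.

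\subsection{Two Key Propositions}

For the rest of this section, assume for a contradiction that
\begin{equation}\label{eq:assume}
\ALG\le\delta\,\OPT/1000.
\end{equation}
Given one plan per class, we write $\mu,\nu,\kappa$ for the vectors of their sizes, masses and costs.

\begin{proposition}\label{prop:zones}
There are plans with $\|\mu\|\ge0.9\,\OPT$ such that $\nu_i\le L_{s_i}m_i$ and $\kappa_i\le tm_i$ for every class $i$.
\end{proposition}

\begin{proposition}\label{prop:sample}
For each class $i$, fix a plan, an integer $h_i\in[-K,K]$ and a number $\Gamma_i\ge2$. Put $\sigma_i=2^{-h_i}\delta/\pi_i$ and $u=t\max\{1,\max_i2^{-h_i}\}$. Then there are new plans with $\mu_i'\le\mu_i$ and
\begin{gather*}
\|\mu-\mu'\|\le\OPT/20,\qquad \kappa_i'\le\kappa_i+\sigma_im_i\ln\Gamma_i+2\nu_i/\Gamma_i,\\
\sum_i2^i\,\frac{\rho_{i+h_i}}{\rho_i}\,\nu_i'\le2^{100u}q^{-0.9}\,\OPT.
\end{gather*}
\end{proposition}

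\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Start with the plans of Proposition~\ref{prop:zones}, and apply Proposition~\ref{prop:sample} with $h_i=j_i$ and $\Gamma_i=L_{s_i}$. The new plans have $\|\mu\|\ge0.85\,\OPT$ and
\[
\kappa_i\le tm_i+4t\,2^{-j_i}(s_i/\pi_i)\,m_i+2m_i.
\]
Since $s_i/\pi_i=O((|j_i|+1)^3)$, regular classes have $\kappa_i\le C_1tm_i$ for an absolute constant $C_1$, and steep classes have $\kappa_i\le q^{1/4}m_i$. Here $u\le2^Kt$, so $2^{100u}\le\Lambda^{1/2}$. By~\eqref{eq:shift},
\[
\sum_{i\text{ steep}}2^i\nu_i\le\Lambda^{-1/2}\OPT,\qquad \sum_{i\text{ regular}}2^i\nu_i\le\Lambda^{K+1}\OPT.
\]
Lemma~\ref{lem:ld} with $\lambda=\sqrt q/2$ gives $\sum_{i\text{ steep}}2^i\mu_i=o(\OPT)$. Replace the plans of the steep classes by empty plans.

Apply Proposition~\ref{prop:sample} again, now with $h_i=0$ and $\Gamma_i=\Lambda^{K+1}$. Then $u=t$ and $\sigma_i\ln\Gamma_i=o(1)$. If $c\le1/200$, then $2^{100t}\le q^{0.4}$, and the resulting plans satisfy
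\[
\|\mu\|\ge(0.8-o(1))\OPT,\qquad \|\kappa\|\le(C_1t+3)\OPT,\qquad \|\nu\|\le q^{-1/2}\OPT.
\]
Lemma~\ref{lem:ld} with $\lambda=\frac12\ln q$ gives $\|\mu\|\le(2C_1c+o(1))\OPT$. This is a contradiction for $c=\min\{1/200,1/(4C_1)\}$. So~\eqref{eq:assume} fails, and $\ALG\ge\frac{c\ln q}{1000q}\OPT$.
\end{proof}

\subsection{A Sampling Experiment}\label{sec:experiment}

Both propositions use one experiment. Its input is a plan $(Z_i,R_i,M_i,N_i)$ and a rate $\sigma_i\in[0,1]$ for each class, where $\pi_i\sigma_i\le u/q$ for some $u\le2^Kt$. We are also given a distribution $(\theta_a)$ on a countable set of \emph{labels}, and a rule assigning a label distribution $\omega_f$ to each $f\in M_i$. This rule may depend on the outcome of the plan for class $i$.

\begin{enumerate}
\item Independently in each block, choose at most one class, choosing $i$ with probability $\pi_i$. Lemma~\ref{lem:pi} makes this possible. Let $\cJ$ be the set of chosen classes.
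\item Draw the plans independently of each other and of $\cJ$. For $i\in\cJ$, put each $f\in M_i$ into the \emph{sample} $T_i$ with probability $\sigma_i$, and give it a label from $\omega_f$. Copies of an edge sampled for different classes count as distinct edges that meet. Let $T$ consist of all sampled edges.
\item Each vertex draws a label from $\theta$. With probability $1-1/q$, a vertex of $\bigcup T$ then replaces it by the label of the sampled edge of highest class containing it. The \emph{zone} $W^a$ is the set of vertices with label $a$.
\item Toss a fair coin for every pair of an edge and a class. A \emph{candidate} for $a$ is a sampled edge with label $a$ that meets no sampled edge with label $a$ and higher class. Let $A^a$ be the set of candidates for $a$ that lie inside $W^a$ and whose coin shows heads.
\end{enumerate}
All random choices above are independent. The candidates for $a$ form a matching. We write $\E_i$ and $\Pr_i$ for conditioning on $i\in\cJ$. An edge of $M_i$ is \emph{obstructed} if it meets a sampled edge of higher class.

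\begin{lemma}\label{lem:collide}
Under $\Pr_i$, the samples of the other classes are independent of the plan and sample of class $i$, and each vertex lies in at most $u/q$ of their edges in expectation. Moreover,
\[
\sum_i2^i\,\E_i|\{f\in M_i:f\text{ is obstructed}\}|=o(\OPT).
\]
\end{lemma}
\begin{proof}
Independence holds by construction. For $i'\ne i$, we have $\Pr_i[v\in\bigcup T_{i'}]\le(u/q)x_{i'}(v)$, and this probability is zero if $i'$ is in the block of $i$. The first claim follows from~\eqref{eq:load}. Again by~\eqref{eq:load}, the displayed sum is at most
\[
\frac uq\sum_{i'}\sum_{i<i'-2K}2^i\sum_vx_i(v)x_{i'}(v)\le2^{-2K}u\,\OPT\le2^{-K}t\,\OPT.\qedhere
\]
\end{proof}

For an edge $e$ and a label $a$, define
\[
D^a(e)=\Delta_e\Big((W^a\cup e)\setminus\textstyle\bigcup\{g\in A^a:g<e,\ g\cap e=\emptyset\}\Big).
\]
This is the price that $e$ would have in zone $a$ if we made room for it. Let $b(e)=|e\cap\bigcup T|$. Put $\gamma^a(e)=\theta_a^q(2q)^{-b(e)}$, except that $\gamma^a(e)=2^{-b(e)}$ if there is only one label.

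\begin{lemma}\label{lem:prices}
For any integers $h_i\in[-K,K]$,
\begin{align}
\sum_i\pi_i2^{i+h_i}\rho_{i+h_i}\sum_{a,e}\E_i\big[\gamma^a(e)\one\{D^a(e)\le2^{i+h_i-1}\}\big]&\le4\,\ALG,\label{eq:few}\\
\sum_i\pi_i\sigma_i\,\E_i\sum_{\substack{f\in M_i\\ \text{not obstructed}}}\ \sum_a\omega_f(a)D^a(f)&\le8\,\ALG.\label{eq:most}
\end{align}
\end{lemma}
\begin{proof}
Let $W_e^a=W^a\setminus\bigcup\{g\in A^a:g<e\}$. Parts (a) and (b) of Lemma~\ref{lem:value} give
\begin{equation}\label{eq:budget}
\sum_a\sum_{e:\,e\subseteq W_e^a}G(\Delta_e(W_e^a))+\sum_a\sum_{g\in A^a}\Delta_g(W_g^a)\le\ALG.
\end{equation}

Fix $a$ and $e$, and condition on the samples and their labels. Then $D^a(e)$ depends only on $W^a\setminus e$ and on the coins of the candidates disjoint from $e$. It is therefore independent of the event that $e\subseteq W^a$ and all candidates for $a$ meeting $e$ show tails. At most $b(e)$ candidates meet $e$. A vertex of $e$ lies in $W^a$ with probability $\theta_a$ if it is outside $\bigcup T$, and with probability at least $\theta_a/q$ otherwise. With only one label it always does. So the event has probability at least $\gamma^a(e)$.

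On this event, $e\subseteq W_e^a$ and $\Delta_e(W_e^a)=D^a(e)$. Hence $\sum_{a,e}\E[\gamma^a(e)G(D^a(e))]\le\ALG$ by~\eqref{eq:budget}. The integers $i+h_i$ with $i\in\cJ$ are distinct, so Lemma~\ref{lem:value}(c) gives~\eqref{eq:few}.

Next fix $i\in\cJ$ and $f\in M_i$. Condition on everything except whether $f$ is sampled, its label, its coin, and the random choices of its vertices. The excluded choices affect only the labels of vertices in $f$ and the status of edges meeting $f$. Thus $D^a(f)$ is determined, and so is whether $f$ is obstructed. If it is not obstructed, then $f\in A^a$ with probability at least
\[
\tfrac12\sigma_i\omega_f(a)(1-1/q)^q\ge\sigma_i\omega_f(a)/8.
\]
In that case $\Delta_f(W_f^a)=D^a(f)$, because $A^a$ is a matching. The second sum in~\eqref{eq:budget} now gives~\eqref{eq:most}.
\end{proof}

Let $Y_i$ consist of $\cJ$, all coins, and the labeled samples of the classes other than $i$. Let $T_i^a$ be the set of edges in $T_i$ with label $a$. Under $\Pr_i$, the variable $Y_i$ is independent of the plan and labeled sample of class $i$. The function $D^a$ is determined by $(T_i^a,Y_i,W^a)$.

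\subsection{Proof of Proposition~\ref{prop:sample}}

Run the experiment with a single label, which we omit from the notation. The only zone is $\Omega$, and $\sigma_i=o(1)$. For each class $i$, work under $\Pr_i$ and apply Lemma~\ref{lem:reveal} with $U=T_i$, $O=Y_i$, $\Gamma=\Gamma_i$ and
\[
N_i'=\{e:b(e)\le100u,\ D(e)\le2^{i+h_i-1}\}.
\]
The mutual information term vanishes, so the cost is as claimed. Since $p_i\le\rho_i$ and $2^{-h_i}/\pi_i\le8(K+1)^22^K$, inequality~\eqref{eq:few} gives
\[
\sum_i2^i\,\frac{\rho_{i+h_i}}{\rho_i}\,\nu_i'\le32(K+1)^22^K\,2^{100u}\ALG\le2^{100u}q^{-0.9}\OPT.
\]

It remains to count the edges of $M_i$ that are lost, with weight $2^i$ each. Sampled edges contribute $o(\OPT)$, and so do obstructed edges. An unsampled edge $f\in M_i$ meets no edge of $T_i$. By Lemma~\ref{lem:collide} and Markov's inequality, those with $b(f)>100u$ contribute at most $\OPT/100$. Finally, $\pi_i\sigma_i2^{i+h_i-1}=2^i\delta/2$. By~\eqref{eq:most}, the unobstructed edges with $D(f)>2^{i+h_i-1}$ contribute at most $16\,\ALG/\delta\le0.016\,\OPT$. The total is less than $\OPT/20$. \qed

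\subsection{Proof of Proposition~\ref{prop:zones}}

\paragraph{Graded plans.} Choose an integer $S>\max_is_i$ such that $p_in/L_S\le m_i/S$ for all classes. A \emph{graded plan} for class $i$ is a plan together with a random partition of $M$ into \emph{levels} $M^s$, for $s_i\le s\le S$, and containers $N^s\supseteq M^s$ determined by $Z$. We take $N=\bigcup_sN^s$. Put $\mu^s=\E|M^s|$ and $\nu^s=p_i\E|N^s|$, and define the potential
\[
\Phi=\sum_s\Big(\Big(1+\frac1s\Big)\mu^s-\frac{\nu^s}{L_s}\Big)-\frac\kappa t.
\]
We always have $\Phi\le\frac{41}{40}m_i$. Placing the whole initial plan at level $S$ gives $\Phi\ge m_i$. For each class, fix a graded plan with $\Phi\ge m_i$ whose potential is within $m_i/(1000S^3)$ of the supremum. Then
\begin{equation}\label{eq:opt}
\sum_s\mu_i^s\ge\tfrac{40}{41}m_i,\qquad \nu_i^s\le L_sm_i,\qquad \kappa_i\le tm_i.
\end{equation}
We will show that
\begin{equation}\label{eq:goal}
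\sum_i2^i\sum_{s>s_i}\mu_i^s\le0.05\,\OPT.
\end{equation}
Keeping only level $s_i$ of each plan then proves the proposition.

Run the experiment on these plans with $\sigma_i=\delta/\pi_i$ and $u=t$. The labels are the pairs $(s,k)$ with $s\ge1$ and $1\le k\le2^s$, and $\theta_{(s,k)}=4^{-s}$. These probabilities sum to one. A sampled edge at level $s$ gets the label $(s,k)$ with $k$ uniform.

For a class $i$ and a level $s>s_i$, work under $\Pr_i$ and define
\begin{gather*}
a=(s,1),\qquad U=T_i^a\subseteq M_i^s,\qquad Z'=(Z_i,U,Y_i,W^a),\\
\widehat N_i^s=\big\{e:D^a(e)\le2^{i-1},\ \E_i[b(e)\mid Z']\le sq/\ln q\big\}.
\end{gather*}
The set $\widehat N_i^s$ is determined by $Z'$. Put
\[
\widehat\nu_i^s=p_i\E_i|\widehat N_i^s|,\qquad \beta_i^s=\E_i|(M_i^s\setminus U)\cap\widehat N_i^s|.
\]

\paragraph{The new containers are small.} For $e\in\widehat N_i^s$, Jensen's inequality gives
\[
\E_i[\gamma^a(e)\mid Z']\ge4^{-sq}(2q)^{-sq/\ln q}\ge e^{-3sq}.
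\]
Thus~\eqref{eq:few} with $h_i=0$ gives $\sum_i\pi_i2^i\sum_{s>s_i}e^{-3sq}\widehat\nu_i^s\le4\,\ALG$. For $s>s_i$ we have $1/\pi_i\le2^{s/2-20}$, and therefore $L_{s-1}=e^{3sq}e^{q(s-4)}\ge4s^2e^{3sq}/\pi_i$. Hence
\begin{equation}\label{eq:newmass}
\sum_i2^i\sum_{s>s_i}s^2\,\widehat\nu_i^s/L_{s-1}\le\ALG.
\end{equation}

\paragraph{One zone reveals little.} We claim that
\begin{equation}\label{eq:info}
I(Y_i,W^a;R_i\mid Z_i,U)\le2^{-s}tm_i/\pi_i.
\end{equation}
By the independence of $Y_i$, the left side is $I(W^a;R_i\mid Z_i,U,Y_i)$. Let $Q$ be the law that $W^a$ would have, given the labeled samples, if the edges of $T_i\setminus U$ were removed from them. This law depends only on $(U,Y_i)$. By~\eqref{eq:radius} and convexity, it suffices to bound the expected relative entropy from $Q$ of the law of $W^a$ given all labeled samples.

Both laws are products over the vertices. They can differ only at a vertex $v$ whose highest sampled edge belongs to $T_i\setminus U$. Such a vertex lies in $W^a$ with probability $\theta_a/q$. Under $Q$ its probability is $\theta_a/q$, or $\theta_a$, or $1-(1-\theta_a)/q$. The last case requires that $v$ lie in a sampled edge of another class with label $a$. By~\eqref{eq:load}, this has probability at most $2^{-s}\delta$, independently of class $i$.

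For $y\le z$, the relative entropy of a Bernoulli$(y)$ variable from a Bernoulli$(z)$ variable is at most $-\ln(1-z)$. Also $\E_i|\bigcup T_i|\le q\sigma_im_i=tm_i/\pi_i$. The total is therefore at most
\[
\frac{tm_i}{\pi_i}\big(2\cdot4^{-s}+2^{-s}\delta\ln(2q)\big)\le2^{-s}tm_i/\pi_i,
\]
which proves~\eqref{eq:info}.

\paragraph{Few edges lie in the new containers.} Modify the graded plan of class $i$ as follows. Replace $Z_i$ by $Z'$, redraw $R_i$ on $U$, and delete $U$ from $M_i^s$. Move $(M_i^s\setminus U)\cap\widehat N_i^s$ to level $s-1$, and add $\widehat N_i^s$ to the container of that level.

Apply Lemma~\ref{lem:reveal} to $(Z_i,R_i,M_i^s,N_i^s)$ with $O=(Y_i,W^a)$ and $\Gamma=2^sL_s$. We have $\E_i|U|\le2^{-s}\sigma_im_i$ and $\ln\Gamma\le5qs$. By~\eqref{eq:opt} and~\eqref{eq:info}, the cost rises by at most
\[
2^{-s}m_i\big(5st/\pi_i+2+t/\pi_i\big).
\]
Deleting $U$ lowers the potential by at most $2\E_i|U|$, and each moved edge raises it by at least $1/s^2$. In total, the potential rises by at least
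\[
\beta_i^s/s^2-\widehat\nu_i^s/L_{s-1}-6s\,2^{-s}m_i/\pi_i.
\]
By the choice of the plan, this is at most $m_i/(1000S^3)$. Multiply by $2^is^2$ and sum over $i$ and $s>s_i$. Using~\eqref{eq:newmass} and $\sum_{s\ge1}6s^32^{-s/2-20}<0.003$, we obtain
\begin{equation}\label{eq:inside}
\sum_i2^i\sum_{s>s_i}\beta_i^s\le\OPT/100+\ALG.
\end{equation}

\paragraph{Few edges lie outside them.} Consider the edges $f\in M_i^s$ with $s>s_i$ that are not counted by $\beta_i^s$, with weight $2^i$ each. Those in $U$ and those that are obstructed contribute $o(\OPT)$.

The labels $(s,1),\dots,(s,2^s)$ play symmetric roles, and $\pi_i\sigma_i=\delta$. By~\eqref{eq:most}, the unobstructed edges with $D^{(s,1)}(f)>2^{i-1}$ contribute at most $16\,\ALG/\delta$.

The remaining edges violate the second condition in the definition of $\widehat N_i^s$. Since $b(e)\le q$, this can happen only for $s<\ln q$. Fix such a level. Let $b'(e)$ count the vertices of $e$ covered by samples of other classes, which is a function of $Z'$. For every edge $e$,
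\[
\E_i[b(e)\mid Z']\le b'(e)+\sum_{v\in e}\Pr\nolimits_i\big[v\in\textstyle\bigcup T_i\mid Z'\big].
\]
Sum this over the edges of the matching $M_i$ and take expectations. By Lemma~\ref{lem:collide}, the result is at most $tm_i+\E_i|\bigcup T_i|\le2tm_i/\pi_i$. By Markov's inequality, the expected number of violating edges at this level is at most $2tm_i\ln q/(\pi_iq)$. The sum over $s<\ln q$ is $o(m_i)$.

Together with~\eqref{eq:inside} and~\eqref{eq:assume}, these bounds show that the left side of~\eqref{eq:goal} is at most $(0.01+0.016+o(1))\OPT$. This proves~\eqref{eq:goal}. \qed

\subsection{Limitations of Our Approach}

The common distribution lets us define one set of cliffs for all edges, and Lemma~\ref{lem:pi} depends on this. With non-identical distributions, every class could lie just below a cliff for its own edges. The zones rely on the fact that disjoint vertex sets host non-interacting solutions, and we do not know a substitute for arbitrary matroids. Finally, the proof bounds the value of the optimal gambler and does not supply an efficient strategy.

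\section{Proof of the Lower Bound}\label{sec:lower}

We follow the construction and online analysis of~\cite{FPT}. With a common distribution, an edge can also take the values intended for other layers. We separate the layers far enough to make those values harmless.

\paragraph{The instance.} For $1\le\ell\le q$, let $P_\ell$ be a pool of $r_\ell=q^{3(q-\ell)}$ vertices in the $\ell$-th part of the hypergraph. Put $H=2q\prod_\ell r_\ell$. For every tuple $(v_1,\dots,v_\ell)\in P_1\times\dots\times P_\ell$, \emph{layer} $\ell$ has $H^\ell/\prod_{k<\ell}r_k$ edges containing that tuple. Each is completed by private vertices in the parts $\ell+1,\dots,q$. We call $v_\ell$ its \emph{anchor}, so each vertex of $P_\ell$ anchors $H^\ell$ edges.

The layers arrive in the order $1,\dots,q$. The common value $X$ equals $1/r_\ell$ with probability $H^{-\ell}$ for each $\ell$, and is $0$ otherwise. An edge of layer $\ell$ is \emph{active} if its value is $1/r_\ell$.

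\begin{lemma}\label{lem:prophet}
The prophet's expected reward is at least $q/2$.
\end{lemma}
\begin{proof}
Each anchor has an active edge with probability at least $1-1/e$. When it does, choose one uniformly. The choices at different anchors are independent, and the other pool vertices of a chosen edge are uniform. Delete every chosen edge that meets another chosen edge of the same or a later layer. What remains is a matching.

At most $2r_\ell$ edges are chosen in layers $\ell,\dots,q$. A chosen edge of layer $\ell$ is therefore deleted with probability at most
\[
\sum_{k<\ell}\frac{2r_\ell}{r_k}+\sum_{k>\ell}\frac{r_k}{r_\ell}\le6q^{-3}.
\]
The expected reward is at least $q(1-1/e)(1-6q^{-3})\ge q/2$.
\end{proof}

\begin{lemma}\label{lem:gambler}
Every gambler has expected reward at most $\ln q+2$.
\end{lemma}
\begin{proof}
In layer $\ell$, the values above $1/r_\ell$ have expected sum at most $r_\ell H^\ell\sum_{k>\ell}H^{-k}\le1/q$. At most $r_\ell$ edges of the layer are accepted, so values below $1/r_\ell$ contribute at most $q^{-3}$. Over all layers, inactive edges thus contribute at most $1+q^{-2}$.

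Let $y_\ell\in[0,1]$ be the reward from active edges of layer $\ell$, and let $Q_\ell=y_1+\dots+y_\ell$. When layer $\ell$ begins, at least a $y_k$ fraction of $P_k$ is covered for each $k<\ell$. At most $r_\ell H^\ell\prod_{k<\ell}(1-y_k)$ edges of the layer are then feasible. Hence $\E[y_\ell\mid\text{past}]\le e^{-Q_{\ell-1}}$. Since $e^y\le1+(e-1)y$ on $[0,1]$, we get $\E e^{Q_\ell}\le\E e^{Q_{\ell-1}}+e-1$. Jensen's inequality gives $\E Q_q\le\ln(1+(e-1)q)\le\ln q+0.7$ for $q\ge4$.
\end{proof}

Lemmas~\ref{lem:prophet} and~\ref{lem:gambler} give the lower bound in Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

For i.i.d.\ values, the optimal prophet inequality under $q$ partition matroids has ratio $\Theta(q/\log q)$. Three questions remain.
\begin{itemize}
\item Is $\alpha(\partint)=\Theta(q/\log q)$ for non-identical distributions as well?
\item Does the upper bound of Theorem~\ref{thm:main} extend to $q$ arbitrary matroids?
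\item What is the ratio for i.i.d.\ Bernoulli values? By~\cite{FPT} and Theorem~\ref{thm:main}, it lies between $qe^{-O(\sqrt{\log q})}$ and $O(q/\log q)$.
\end{itemize}

\end{document}
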